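\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\braid}{\textsc{Braid}}
\newcommand{\round}{\textsc{Round}}
\newcommand{\out}{\textsc{Outer}}
\newcommand{\fix}{\textsc{Fix}}
\newcommand{\move}{\textsc{Move}}
\newcommand{\comp}{\textsc{Cplx}}
\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

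\title{Round Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20F65}
\keywords{Braid groups, dual braid complex, convexity}

\begin{abstract}
Dougherty, McCammond and Witzel showed that boundary braids span a
subcomplex of the dual braid complex whose intrinsic metric is a direct
product. We strengthen this in two ways, for every number of strands.
First, we find the largest product subcomplex in which the complex of a
given dual parabolic subgroup is a factor. It is spanned by the braids that
take a specified family of round curves to round curves. Second, we prove
that these subcomplexes, the complexes of boundary braids, and their factors
are totally convex, so that the splittings hold in the metric of the whole
complex. The main tool is that the word length of every closed curve in the
punctured plane is convex along local geodesics. It also follows that the
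dual braid complex has no geodesic loops.
\end{abstract}

\maketitle

\noindent
The braid group $\braid_n$ acts freely and cocompactly on Brady's
contractible \emph{dual braid complex} $\comp(\braid_n)$ \cite{Bra01}. Brady
and McCammond conjectured that its orthoscheme metric is $\cat(0)$
\cite{BM10}, and this is known for $n\le 7$ \cite{BM10,HKS16,Jeo23}. With the
conjecture in view, Dougherty, McCammond and Witzel studied the set
$\braid_n(B,\cdot)$ of braids whose strands starting in
$B\subseteq\{1,\dots,n\}$ can be kept in the boundary of the disk. Their main
theorem \cite{DMW20} is an isomorphism of orthoscheme complexes that gives an
isometry
\begin{equation}\label{eq:dmw}
\comp(\braid_n(B,\cdot))\cong\comp(\fix_n(B))\times\comp(\move_n(B,\cdot)).
\tag{$*$}
\end{equation}
Here $\fix_n(B)$ is the parabolic subgroup on the remaining strands and the
second factor is $\R$ times a Euclidean simplex. This leaves two questions.
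How far does the product structure extend? And since \eqref{eq:dmw} concerns
the intrinsic metric of a subcomplex, does the ambient complex have shortcuts
that destroy it? We answer both.

Let $\lambda$ be a noncrossing partition and let $\braid_\lambda$ be its dual
parabolic subgroup. A curve is \emph{round} if it surrounds the convex hull of
a set of punctures. We write $\round_n(\lambda)$ for the set of braids that
take the round curve of every block of $\lambda$ to a round curve. Inside it,
$\braid_\lambda$ has a complement $\out_n(\lambda)$, the set of \emph{outer
braids} (Definition~\ref{def:outer}).

\begin{introtheorem}\label{thm:A}
Every braid in $\round_n(\lambda)$ is uniquely a product $\beta\mu$ with
$\beta\in\braid_\lambda$ and $\mu\in\out_n(\lambda)$, and this induces an
isometry
\[
\comp(\round_n(\lambda))\cong\comp(\braid_\lambda)\times\comp(\out_n(\lambda)).
\]
This subcomplex contains every connected subcomplex of $\comp(\braid_n)$ that
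is an orthoscheme product with $\comp(\braid_\lambda)$ as a fiber, and the
stabilizer of the curves of $\lambda$ acts cocompactly on it. It is $\cat(0)$
if and only if $\comp(\braid_N)$ is, where $N$ is the larger of the number of
blocks of $\lambda$ and the size of its largest block.
\end{introtheorem}
\noindent
The decomposition \eqref{eq:dmw} is the restriction of this one to boundary
braids when $\braid_\lambda=\fix_n(B)$. The difference is that the strands in
$B$ may now braid with each other.

A subcomplex is \emph{totally convex} if it contains every local geodesic
whose endpoints it contains. Such a subcomplex is isometrically embedded. Our
second result needs no curvature assumption.

\begin{introtheorem}\label{thm:B}
For all $n$, $\lambda$ and $B$, the three complexes in the splitting of
Theorem~\ref{thm:A} and the three complexes in \eqref{eq:dmw} are totally
convex in $\comp(\braid_n)$.
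\end{introtheorem}
\noindent
For example, if $N\le7$ then two points of $\comp(\round_n(\lambda))$ are
joined by exactly one local geodesic of the entire dual braid complex. The
same holds for $\comp(\braid_n(B,\cdot))$ if $n-\card{B}\le7$.

Both theorems come from a family of convex functions. For a closed curve $c$
in the punctured plane and a braid $g$, let $\ell_c(g)$ be the cyclically
reduced word length of the image of $c$ under $g$
(Definition~\ref{def:length}). Extend $\ell_c$ affinely over simplices.

\begin{introtheorem}\label{thm:C}
For every $n$ and $c$, the function $\ell_c$ is convex along every local
geodesic of $\comp(\braid_n)$. Moreover, every nonconstant local geodesic is
injective, and every nonconstant closed local geodesic in the link of a
simplex has length at least $\pi$.
\end{introtheorem}
\noindent
The Brady--McCammond conjecture is equivalent to the last statement with
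$2\pi$ in place of $\pi$. We do not prove it, and we obtain no new value of
$n$ for which it holds.

Panov and Petrunin \cite{PP26}, following a suggestion of Agol, recently used
convexity of the Euclidean lengths of taut curves to rule out geodesic loops
in a different space, the completed universal cover of the braid arrangement
complement. Theorem~\ref{thm:C} is the counterpart of their result, and the
general strategy appears in their paper. Our proof of convexity is
lattice-theoretic. It relies on partitions whose only nontrivial block is an
interval, which Haettel, Kielak and Schwer exploited as universal vertices
\cite{HKS16}. Separating a reducible braid into interior and exterior parts is
classical (see \cite{LL08}), and Calvez \cite{Cal12} showed that round curves
stay round along the dual normal form of a braid taking one to another. His
result is a combinatorial precursor of Theorem~\ref{thm:B}.

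There are three parts. Sections~\ref{sec:simple} through~\ref{sec:intervals}
describe the dual braid complex by step functions and prove a local concavity
statement. Sections~\ref{sec:lengths} and~\ref{sec:loops} apply it to curves
and prove Theorem~\ref{thm:C}. Sections~\ref{sec:local}
through~\ref{sec:boundary} treat round braids and prove Theorems~\ref{thm:A}
and~\ref{thm:B}.

\part{Chains}

In this part we fix notation and construct the deformations that we use to
test geodesics.

\section{Dual Simple Braids}\label{sec:simple}

Our conventions follow \cite{DMW20}, whose sections we number as in the arXiv
version. Let $n\ge3$, let $[n]=\{1,\dots,n\}$ be cyclically ordered, and let
$P=\{p_1,\dots,p_n\}$ be the $n$-th roots of unity in counterclockwise order.
Braids are based at $P$ and multiplied from left to right. They act on the
right on $[n]$, on its subsets and on its partitions.

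\begin{defn}[Simple braids]
Let $\NC_n$ be the lattice of noncrossing partitions of $[n]$. The rank
$\rk\pi$ of $\pi\in\NC_n$ is $n$ minus its number of blocks, and $\pi(i)$
denotes the cyclic successor of $i$ in its block. The \emph{simple braid}
$\delta_\pi$ moves each $p_i$ to $p_{\pi(i)}$ counterclockwise around the
convex hull of its block. We write $\pi_A$ for the partition consisting of $A$
and singletons, and put $\delta_A=\delta_{\pi_A}$ and $\delta=\delta_{[n]}$.
The \emph{dual parabolic subgroup} $\braid_\lambda$ is generated by the
$\delta_\sigma$ with $\sigma\le\lambda$. It is the direct product of the braid
groups of the blocks of $\lambda$.
\end{defn}
\noindent
We use the following facts; see \cite{Bra01} and \cite[\S\S3--4]{DMW20}.

\begin{prop}[Order]\label{prop:order}
Declare $g\le h$ if $g^{-1}h$ is a product of simple braids. This is a partial
order, and $\pi\mapsto\delta_\pi$ is an isomorphism from $\NC_n$ onto the
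interval $[1,\delta]$. We have $\sigma\le\pi$ if and only if
$\delta_\sigma^{-1}\delta_\pi$ is simple, if and only if
$\delta_\pi\delta_\sigma^{-1}$ is simple. A simple braid is determined by its
permutation, $\delta^{-1}\delta_\pi\delta=\delta_{\pi\cdot\delta}$, and $\rk$
extends to a homomorphism $\braid_n\to\Z$.
\end{prop}

\begin{defn}[Complements]\label{def:complement}
The \emph{complement} $\lambda^*$ of $\lambda\in\NC_n$ is defined by
$\delta_\lambda\delta_{\lambda^*}=\delta$. By Proposition~\ref{prop:order},
taking complements is an anti-automorphism of $\NC_n$ with
$\lambda^{**}=\lambda\cdot\delta$. For $a\in A$ with cyclic predecessor $a^-$
in $A$, let $I_a=\{a^-+1,\dots,a\}$. Multiplying permutations shows that these
intervals are the blocks of $\pi_A^*$.
\end{defn}

\begin{defn}[Complexes]\label{def:complexes}
The complex $\comp(\braid_n)$ is the piecewise Euclidean flag complex with a
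directed edge $g\to g\delta_\pi$ of squared length $\rk\pi$ for each braid $g$
and each nontrivial $\pi$. For a set $K$ of braids, $\comp(K)$ is the full
subcomplex on $K$. We take $\comp(\braid_1)$ to be a point and
$\comp(\braid_2)$ to be a line.

The \emph{orthoscheme product} $X\boxtimes Y$ is the canonical subdivision of
the metric product of two orthoscheme complexes \cite[\S7]{DMW20}. Along a
directed edge of $X\boxtimes Y$ each coordinate is constant or follows a
directed edge, and squared lengths add. If $X$ and $Y$ are flag then so is
$X\boxtimes Y$.
\end{defn}

\section{Periodic Chains}\label{sec:chains}

This section gives coordinates for points of the dual braid complex. They
repackage the columns of \cite{BM10}; see \cite{Hae24} for a related
description.

\begin{defn}[Periodic chains]
A \emph{periodic chain} is a nondecreasing right-continuous step function
$x\colon\R\to\braid_n$ with $x(t+1)=x(t)\delta$. Its values on $[0,1)$ span a
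simplex. The lengths of the subintervals of $[0,1)$ on which they are taken
are the barycentric coordinates of a point in that simplex. Every point of
$\comp(\braid_n)$ arises from exactly one periodic chain, and we identify the
two. The affine extension of a function $f\colon\braid_n\to\R$ is then
\begin{equation}\label{eq:affine}
f(x)=\int_0^1 f(x(t))\,dt .
\end{equation}
\end{defn}

\begin{defn}[Jump times]
The \emph{jump times} of $x$ are $t_i=\min\{t\mid\rk x(t)\ge i\}$ for
$i\in\Z$. They satisfy $t_{i+n-1}=t_i+1$. On a top-dimensional simplex whose
vertices have ranks $r,\dots,r+n-1$, the standard orthonormal coordinates are
$1-t_{r+1},\dots,1-t_{r+n-1}$. Thus a path is piecewise affine exactly when it
can be cut into pieces on which the chains take values in a fixed totally
ordered set and the jump times are affine. Its squared speed is
\begin{equation}\label{eq:speed}
\sum \dot t_i^{\,2},
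\end{equation}
summed over any $n-1$ consecutive indices. In particular, the \emph{shifts}
$x\mapsto x(\,\cdot+a)$ are isometries.
\end{defn}
\noindent
Local geodesics are parametrized with constant speed. On compact intervals
they are piecewise affine, because there are finitely many shapes of simplices
\cite[I.7]{BH99}.

\begin{defn}[Charts]\label{def:chart}
Let $\gamma$ be a local geodesic and $u_0$ an interior parameter. Choose a
number $a$ that is not a jump time of $\gamma(u_0)$ and put
$g=\gamma(u_0)(a)$. There is an $\varepsilon>0$ such that, for $u$ near $u_0$,
the chain $\gamma(u)$ equals $g$ on $[a-\varepsilon,a+\varepsilon]$. We can
therefore write
\[
\gamma(u)(t)=g\,\delta_{y_u(t)}\qquad(a\le t\le a+1+\varepsilon)
\]
with $y_u(t)\in\NC_n$. We call this a \emph{chart} at $u_0$.
\end{defn}

\section{Intervals}\label{sec:intervals}

Let $I\subseteq[n]$ be a nonempty cyclic interval. For $\pi\in\NC_n$ let
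$r_I(\pi)$ be the rank of its restriction to $I$, that is, $\card{I}$ minus
the number of blocks that meet $I$.

\begin{lem}[Mixing]\label{lem:mixing}
If $\pi\le\pi'$ in $\NC_n$, then
\[
\rk\bigl(\pi'\wedge(\pi\vee\pi_I)\bigr)=\rk\pi-r_I(\pi)+r_I(\pi').
\]
\end{lem}
\begin{proof}
Let $C$ be a block of $\pi$ that misses $I$. Then $I$ lies in a single gap
between cyclically consecutive elements of $C$, and every block that meets $I$
lies in the same gap. Hence merging all blocks that meet $I$ gives a
noncrossing partition, which must be $\pi\vee\pi_I$. Meets in $\NC_n$ are
common refinements. So the blocks of $\pi'\wedge(\pi\vee\pi_I)$ are the blocks
of $\pi$ that miss $I$, together with one block for each block of $\pi'$ that
meets $I$. Counting them gives the formula.
\end{proof}
\noindent
The lemma lets us slide the jumps that belong to $I$ past the others.

\begin{prop}[Concavity]\label{prop:concave}
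In a chart at $u_0$ for a local geodesic $\gamma$, put
$F_I(u)=\int_a^{a+1}r_I(y_u(t))\,dt$. For all small $h>0$,
\[
F_I(u_0-h)+F_I(u_0+h)\le 2F_I(u_0),
\]
and equality holds when $I=[n]$.
\end{prop}
\begin{proof}
For $0\le s<\varepsilon$ and $a\le t\le a+1$ define
\[
y_u^s(t)=y_u(t+s)\wedge\bigl(y_u(t)\vee\pi_I\bigr).
\]
This step function increases from the minimum of $\NC_n$ to its maximum, so
$t\mapsto g\delta_{y_u^s(t)}$ extends to a periodic chain $\Gamma(u,s)$. Note
that $\Gamma(u,0)=\gamma(u)$.

Consider a range of $u$ on which $y_u$ takes values in a fixed maximal chain
$\pi_0<\dots<\pi_{n-1}$ and has affine jump times $t_1,\dots,t_{n-1}$. Put
$\xi_i=r_I(\pi_i)-r_I(\pi_{i-1})\in\{0,1\}$. Then
$F_I=\sum\xi_i(a+1-t_i)$. By Lemma~\ref{lem:mixing}, the jump times of $y_u^s$
are the numbers $t_i-s\xi_i$, in some order. Moreover, while the order of the
numbers $t_i$ and $t_i-s$ does not change, $y_u^s$ takes values in a fixed
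chain. Thus $\Gamma$ takes piecewise affine paths to piecewise affine paths.

Choose $h$ so small that the chart is valid and $\gamma$ is a shortest path on
$[u_0-h,u_0+h]$. There $\gamma$ minimizes the energy $\int\card{\dot\gamma}^2$
among paths with the same endpoints. Let $\eta(u)=h-\card{u-u_0}$. For small
$s>0$ the path $u\mapsto\Gamma(u,s\eta(u))$ has these endpoints, and by
\eqref{eq:speed} its squared speed is
\[
\sum(\dot t_i-s\dot\eta\,\xi_i)^2
=\card{\dot\gamma}^2+2s\,\dot\eta\,\dot F_I+s^2(\card{I}-1).
\]
Integrating and letting $s\to0$ gives
\[
0\le\int\dot\eta\,\dot F_I=2F_I(u_0)-F_I(u_0-h)-F_I(u_0+h).
\]
When $I=[n]$ the deformation is a shift. It is then also defined for $s<0$,
which gives the opposite inequality.
\end{proof}
\noindent
Since $F_{[n]}$ differs from $\rk\circ\gamma$ by a constant, the affine
extension of $\rk$ is affine along local geodesics.

\part{Curves}

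The functions $F_I$ are only defined in charts. In this part we assemble them
into functions on the whole complex.

\section{Lengths}\label{sec:lengths}

A motion of $P$ extends to a compactly supported isotopy of $\C$. In this way
braids act on the right on free homotopy classes of closed curves in $\C-P$.

\begin{defn}[Length]\label{def:length}
Let $R$ be the union of the rays $R_i=\{sp_i\mid s>1\}$. The \emph{length}
$\norm{c}$ of a closed curve is the least number of crossings with $R$ in its
free homotopy class. This is its cyclically reduced word length in the basis
of $\pi_1(\C-P)$ dual to the rays. We put $\ell_c(g)=\norm{c\cdot g}$. Since
$\delta$ acts as a rotation, $\ell_c(g\delta)=\ell_c(g)$.
\end{defn}

\begin{defn}[Matchings]
In the complete hyperbolic metric on $\C-P$ the rays are geodesics, since each
is fixed by a reflection. Cutting along them gives an ideal polygon $\Pi$ with
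vertices $q_1,p_1,q_2,p_2,\dots,q_n,p_n$, where $q_i$ is the end at infinity
between $R_{i-1}$ and $R_i$. The sides $q_ip_i$ and $p_iq_{i+1}$ are the two
copies of $R_i$. For $\pi\in\NC_n$ let $M_\pi$ be the set of chords
$p_iq_{\pi(i)}$. For a nonempty proper set $S$ of consecutive vertices of
$\Pi$, let $\kappa_S(\pi)$ be the number of chords in $M_\pi$ with exactly one
end in $S$.
\end{defn}
\noindent
If $c$ is trivial or can be homotoped into a cusp, then $\ell_c$ is constant.
Otherwise $c$ has a geodesic representative. The rays cut it into segments,
each joining two different sides of $\Pi$. We call the sets of vertices to the
right of these segments, with multiplicity, the \emph{cuts} of $c$.

\begin{lem}[Cuts]\label{lem:cuts}
For such a curve, $\norm{c\cdot\delta_\pi}=\sum_S\kappa_S(\pi)$, summed over
the cuts of $c$.
\end{lem}
\begin{proof}
The left side is the intersection number of $c$ with $R\cdot\delta_\pi^{-1}$.
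The braid $\delta_\pi^{-1}$ turns the convex hull of each block clockwise,
moving $p_{\pi(i)}$ to $p_i$. It drags $R_{\pi(i)}$ to an arc that starts at
$p_i$, runs just outside the corresponding side of the hull, and leaves along
the clockwise side of $R_{\pi(i)}$. This arc is isotopic to the chord
$p_iq_{\pi(i)}$. Thus $R\cdot\delta_\pi^{-1}$ is isotopic to the image of
$M_\pi$.

Geodesics realize intersection numbers, and a segment meets a chord exactly
when its cut separates the ends of the chord. For a chord that is a side of
$\Pi$, this counts each crossing with the corresponding ray once.
\end{proof}
\noindent
The summands can be expressed through intervals.

\begin{lem}[Counting chords]\label{lem:count}
Let $I$ be the set of $i$ for which $p_i$ or $q_i$ lies in $S$, and let $I'$
be the corresponding set for the complement of $S$. These are nonempty cyclic
intervals, and
\[
\kappa_S(\pi)=\card{I\cap I'}+2\bigl(\rk\pi-r_I(\pi)-r_{I'}(\pi)\bigr).
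\]
\end{lem}
\begin{proof}
Put $J=[n]-I'$, so that $\card{S}=\card{I}+\card{J}$. Order $S$
counterclockwise. This also orders $I$ linearly. We count the chords with both
ends in $S$.

Those in which $p_i$ precedes $q_{\pi(i)}$ correspond to pairs $i<\pi(i)$ in
$I$. These are the pairs of consecutive elements in the blocks of the
restriction of $\pi$ to $I$, and there are $r_I(\pi)$ of them. If
$q_{\pi(i)}$ precedes $p_i$, then the cyclic interval from $\pi(i)$ to $i$
lies in $J$, and it contains the block of $i$. Conversely, each block
contained in $J$ gives one such chord. The number of these blocks is
\[
(n-\rk\pi)-(\card{I'}-r_{I'}(\pi))=\card{J}-\rk\pi+r_{I'}(\pi).
\]
Now subtract twice the total from $\card{S}$ and use
$\card{I}-\card{J}=\card{I\cap I'}$.
\end{proof}

\begin{thm}[Convexity]\label{thm:convex}
For every closed curve $c$ and local geodesic $\gamma$, the function
$\ell_c\circ\gamma$ is convex.
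\end{thm}
\begin{proof}
We may assume that $c$ has a geodesic representative. Take a chart at $u_0$.
For $f=\ell_c$ the integrand in \eqref{eq:affine} is periodic, so we can
integrate over $[a,a+1]$ instead. Lemmas~\ref{lem:cuts} and~\ref{lem:count},
applied to $c\cdot g$, give
\[
\ell_c(\gamma(u))=\text{const}
+2\sum_S\bigl(F_{[n]}(u)-F_I(u)-F_{I'}(u)\bigr)
\]
for $u$ near $u_0$. By Proposition~\ref{prop:concave}, the slope of the
piecewise affine function $\ell_c\circ\gamma$ does not decrease at $u_0$.
\end{proof}

\section{Geodesic Loops}\label{sec:loops}

We now show that there are enough convex functions to detect every direction.

\begin{lem}[Directions]\label{lem:directions}
Along any nonconstant affine path in a simplex, one of the functions $\rk$,
$-\rk$ and $\ell_c$ has positive derivative.
\end{lem}
\begin{proof}
We may assume that the simplex is top-dimensional, with vertices
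$g\delta_{\pi_0}<\dots<g\delta_{\pi_{n-1}}$ and jump times
$0\le t_1\le\dots\le t_{n-1}\le1$. The derivative of $\rk$ is
$-\sum\dot t_j$, so we may assume that the $\dot t_j$ are not all equal.

To a block $C$ associate the ideal polygon spanned by the $q_i$ and $p_i$ with
$i\in C$. In passing from $\pi_{j-1}$ to $\pi_j$, two of these polygons are
joined by an ideal quadrilateral $Q_j$. Two sides of $Q_j$ leave the matching,
the other two enter it, and two of its corners are distinct points of $P$. The
quadrilaterals $Q_1,\dots,Q_{n-1}$ tile $\Pi$, and hence $\C-P$. Each arc
$\alpha$ of this tiling has exactly one end in $P$. Let $w_\alpha$ be the sum
of the barycentric coordinates of those vertices whose matching contains a
copy of $\alpha$. By the proof of Lemma~\ref{lem:cuts}, on our simplex
\[
\ell_c=\sum_\alpha w_\alpha\,i(c\cdot g,\alpha),
\]
where $i$ denotes the intersection number.

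Let $Q_{j_1},\dots,Q_{j_r}$, with $j_1<\dots<j_r$, be the quadrilaterals at a
point $p\in P$. The chord at $p$ sweeps across them in this order, so the arcs
at $p$ have weights
\[
t_{j_2}-t_{j_1},\ \dots,\ t_{j_r}-t_{j_{r-1}},\ 1+t_{j_1}-t_{j_r}.
\]
These add up to $1$. Since adjacent quadrilaterals share a corner in $P$,
there is a $p$ at which the weights are not all constant. Some arc $\alpha$ at
$p$ then has $\dot w_\alpha>0$.

Let $Q$ and $Q'$ be the quadrilaterals on the two sides of $\alpha$. Choose
$c$ so that $c\cdot g$ starts in $Q$, circles once around the other corner of
$Q$ in $P$, crosses $\alpha$, circles once around the other corner of $Q'$ in
$P$, and returns across $\alpha$. This is a reduced cycle in the graph dual to
the tiling, which is a deformation retract of $\C-P$. It therefore meets every
arc minimally, and $\ell_c=2w_\alpha+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
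The first statement is Theorem~\ref{thm:convex}. By
Lemma~\ref{lem:directions}, any nonconstant local geodesic segment carries a
convex function with positive initial slope. That function is strictly
increasing, so the endpoints of the segment differ. This proves injectivity.

Suppose that a link contains a closed local geodesic of length
$0<\theta<\pi$. The cone over it is the image of a flat sector of angle
$\theta$, under a map that is a local isometric embedding away from the apex.
A chord joining the two bounding rays at equal distances from the apex maps to
a local geodesic with equal endpoints. Scaling it down gives such a local
geodesic in $\comp(\braid_n)$, which is impossible.
\end{proof}
\noindent
We record what this implies for subcomplexes.

\begin{cor}[Totally convex subcomplexes]\label{cor:tc}
A nonempty totally convex subcomplex $Z$ of $\comp(\braid_n)$ is connected,
isometrically embedded and simply connected. If $Z$ is a metric product, then
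its fibers are totally convex.
\end{cor}
\begin{proof}
The first two claims hold because shortest paths are local geodesics. It
follows that local geodesics of $Z$ are local geodesics of $\comp(\braid_n)$.
If $Z$ were not simply connected, a shortest path between two lifts of a point
in its universal cover would project to one with equal endpoints.

A local geodesic with both endpoints in a fiber stays in $Z$. Its projection
to the other factor is a local geodesic with equal endpoints. That factor
embeds isometrically in $\comp(\braid_n)$, so the projection is constant.
\end{proof}

\part{Round Braids}

For nonempty $A\subseteq[n]$, the \emph{round curve} $c_A$ is the
counterclockwise boundary of a thin neighborhood of the convex hull of
$\{p_a\mid a\in A\}$. It has length $\card{A}$. Every image of $c_A$ winds
around $\card{A}$ punctures, so $\ell_{c_A}\ge\card{A}$ everywhere. In this
part we study the places where equality holds.

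\section{Simple Round Braids}\label{sec:local}

We first determine the simple braids that keep the curves of a partition
$\lambda\in\NC_n$ round. Those in $\braid_\lambda$ fix these curves, and those
below the complement of $\lambda$ transport them.

\begin{lem}[Transport]\label{lem:transport}
Let $\tau\le\lambda^*$ and $\lambda'=\lambda\cdot\delta_\tau$.
\begin{enumerate}
\item The braid $\delta_\sigma\delta_\tau$ is simple for every
$\sigma\le\lambda$.
\item The partition $\lambda'$ is noncrossing, and
$\beta\mapsto\delta_\tau^{-1}\beta\delta_\tau$ is a bijection
$[1,\delta_\lambda]\to[1,\delta_{\lambda'}]$ that takes $\delta_\lambda$ to
$\delta_{\lambda'}$.
\item We have $c_A\cdot\delta_\tau=c_{A\cdot\delta_\tau}$ for every block $A$
of $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Proposition~\ref{prop:order} repeatedly. The braid
$\delta_\lambda\delta_\tau$ lies in $[1,\delta]$ and is above the simple braid
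$\delta_\lambda\delta_\sigma^{-1}$. Hence the quotient
$\delta_\sigma\delta_\tau$ is simple. It has $\delta_\tau$ as a right divisor
and so also as a left divisor. Thus $\delta_\tau^{-1}\delta_\sigma\delta_\tau$
is simple, and its permutation shows that its partition is
$\sigma\cdot\delta_\tau$. The resulting injection
$[1,\delta_\lambda]\to[1,\delta_{\lambda'}]$ is onto because $\lambda$ and
$\lambda'$ have the same block sizes. Finally, (3) is trivial if $\card{A}$ is
$1$ or $n$. Otherwise it follows by taking $\sigma=\pi_A$, since
$\delta_A^{\card{A}}$ is the Dehn twist about $c_A$ and a Dehn twist
determines its curve \cite[Chapter~3]{FM12}.
\end{proof}

\begin{lem}[One curve]\label{lem:one}
Let $2\le\card{A}<n$ and $\pi\in\NC_n$. Then
$\norm{c_A\cdot\delta_\pi}=\card{A}$ if and only if, for each $a\in A$, every
block of $\pi$ that meets $I_a$ either lies in $I_a$ or contains $a$. In that
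case $\delta_\pi=\delta_\sigma\delta_\tau$ with $\sigma\le\pi_A$ and
$\tau\le\pi_A^*$.
\end{lem}
\begin{proof}
The cuts of $c_A$ run from $q_{a^-+1}$ to $q_a$, for $a\in A$. For such a cut,
$I=I_a$ and $I\cap I'=\{a\}$. A block contributes $1$ to
$\rk\pi-r_I(\pi)-r_{I'}(\pi)$ if it meets both $I$ and $I'$ without containing
$a$, and contributes $0$ otherwise. Lemmas~\ref{lem:cuts} and~\ref{lem:count}
now give the first claim.

Suppose that the condition holds, and put $\sigma=\pi\wedge\pi_A$ and
$\tau=\pi\wedge\pi_A^*$. For $i\notin A$ the condition gives $\pi(i)=\tau(i)$.
For $a\in A$ it shows that $\pi(a)$ is the first element of $I_{\sigma(a)}$ in
the block of $a$, and this is $\tau(\sigma(a))$. So the simple braids
$\delta_\pi$ and $\delta_\sigma\delta_\tau$ have the same permutation and are
equal.
\end{proof}

\begin{prop}[Several curves]\label{prop:several}
For $\lambda,\pi\in\NC_n$ the following are equivalent:
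\begin{enumerate}
\item $c_A\cdot\delta_\pi$ is round for every block $A$ of $\lambda$;
\item $\norm{c_A\cdot\delta_\pi}=\card{A}$ for every block $A$ of $\lambda$;
\item $\delta_\pi=\delta_\sigma\delta_\tau$ with $\sigma\le\lambda$ and
$\tau\le\lambda^*$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Lemma~\ref{lem:transport}.
Assume (2). The case $\lambda=\pi_{[n]}$ is trivial. Otherwise let
$A_1,\dots,A_r$ be the blocks that are not singletons, and put $\tau_0=\pi$.
Lemma~\ref{lem:one} gives successive factorizations
$\delta_{\tau_{j-1}}=\delta_{\sigma_j}\delta_{\tau_j}$ with
$\sigma_j\le\pi_{A_j}$ and $\tau_j\le\pi_{A_j}^*$. Indeed, $\delta_{\sigma_j}$
fixes all the curves, so $\tau_j$ again satisfies (2). Since
$\tau_j\le\tau_{j-1}$, we have
$\tau_r\le\bigwedge_j\pi_{A_j}^*=\lambda^*$. The product
$\delta_{\sigma_1}\cdots\delta_{\sigma_r}$ is $\delta_\sigma$ for some
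$\sigma\le\lambda$.
\end{proof}

\section{The Complex of Round Braids}\label{sec:complex}

Fix $\lambda\in\NC_n$. We call a braid $g$ \emph{round} if $c_A\cdot g$ is
round for every block $A$ of $\lambda$. The set $\round_n(\lambda)$ of round
braids is invariant under left multiplication by $\braid_\lambda$ and right
multiplication by $\delta^{\pm1}$.

\begin{prop}[Round braids are convex]\label{prop:round-convex}
The complex $\comp(\round_n(\lambda))$ is totally convex. For each round braid
$g$ the partition $\lambda\cdot g$ is noncrossing, and the round braids in
$[g,g\delta]$ are the $g\delta_\sigma\delta_\tau$ with
$\sigma\le\lambda\cdot g$ and $\tau\le(\lambda\cdot g)^*$.
\end{prop}
\begin{proof}
The function $\sum_{A\in\lambda}(\ell_{c_A}-\card{A})$ is nonnegative, affine
on simplices and convex along local geodesics. Its zero set is therefore a
totally convex full subcomplex $\comp(K)$. In particular it is connected.

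Let $K'\subseteq K$ be the set of round braids $g$ for which $\lambda\cdot g$
is noncrossing. It contains $1$ and is invariant under right multiplication by
$\delta^{\pm1}$. Every neighbor of a vertex $g$ has the form $g\delta_\pi$ or
$g\delta^{-1}\delta_\pi$. By Proposition~\ref{prop:several} and
Lemma~\ref{lem:transport}, a vertex of $K$ adjacent to $K'$ thus lies in $K'$.
Hence $K=K'=\round_n(\lambda)$. The last claim is
Proposition~\ref{prop:several} applied to $\lambda\cdot g$.
\end{proof}

\begin{defn}[Outer braids]\label{def:outer}
An \emph{outer edge} is an edge $g\to g\delta_\tau$ with $g$ round and
$\tau\le(\lambda\cdot g)^*$. A braid is \emph{outer} if it can be reached from
$1$ along outer edges, traversed in either direction. We write
$\out_n(\lambda)$ for the set of outer braids. By Lemma~\ref{lem:transport}
and induction, every outer braid $\mu$ satisfies
\begin{equation}\label{eq:conj}
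\mu\,[1,\delta_{\lambda\cdot\mu}]\,\mu^{-1}=[1,\delta_\lambda]
\quad\text{and}\quad
\mu\,\delta_{\lambda\cdot\mu}\,\mu^{-1}=\delta_\lambda .
\end{equation}
\end{defn}

\begin{lem}[Trivial intersection]\label{lem:trivial}
We have $\braid_\lambda\cap\out_n(\lambda)=\{1\}$.
\end{lem}
\begin{proof}
Let $\mu$ lie in the intersection. Left multiplication by $\mu$ preserves
outer edges, so the powers of $\mu$ lie in the intersection too. Since braid
groups are torsion-free, we may assume that $\mu$ is pure. It suffices to show
that the strands of each block $A$ with $\card{A}\ge2$ form a trivial braid.

Follow a path of outer edges from $1$ to $\mu$. At each vertex, move the
points of the $A$-strands radially onto a smaller circle. Consider an edge
$g\to g\delta_\tau$ of the path and put $A'=A\cdot g$. Since
$\tau\le\pi_{A'}^*$, the braid $\delta_\tau$ can be performed separately in
the angular sectors spanned by the intervals $I_a$, $a\in A'$. Each sector
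contains one $A$-strand, which starts at its last point. If this strand moves,
it passes on the inner side of all other strands of the sector. So we can
represent $\mu$ with the $A$-strands on the small circle and all other strands
outside it. Each step permutes the points within each sector, so the winding
numbers of all strands about the origin add up to zero.

The winding number of a strand outside the circle equals its linking number
with any $A$-strand. This is zero because $\mu\in\braid_\lambda$. The
$A$-strands stay on a circle, so they have a common winding number $j$ and
form the $j$-th power of the full twist. Hence $j\card{A}=0$, and this braid
is trivial.
\end{proof}

\begin{thm}[Product structure]\label{thm:product}
Multiplication $(\beta,\mu)\mapsto\beta\mu$ induces an isomorphism of
orthoscheme complexes
\[
\comp(\braid_\lambda)\boxtimes\comp(\out_n(\lambda))
\longrightarrow\comp(\round_n(\lambda)).
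\]
\end{thm}
\begin{proof}
Suppose that $\beta\mu=\mu'$ with $\mu$ and $\mu'$ outer. Then $\beta$ is
joined by outer edges to $\beta\mu=\mu'$ and hence to $1$. So $\beta=1$ by
Lemma~\ref{lem:trivial}, and multiplication is injective.

By Proposition~\ref{prop:round-convex}, the edges leaving $\beta\mu$ end at
the braids
\begin{equation}\label{eq:edges}
\beta\mu\,\delta_\sigma\delta_\tau
=\bigl(\beta\cdot\mu\delta_\sigma\mu^{-1}\bigr)\bigl(\mu\delta_\tau\bigr),
\qquad\sigma\le\lambda\cdot\mu,\quad\tau\le(\lambda\cdot\mu)^*.
\end{equation}
These lie in the image by \eqref{eq:conj}. Next consider an edge entering
$\beta\mu$ from a round braid $g$, and write
$\beta\mu=g\delta_\sigma\delta_\tau$ as in
Proposition~\ref{prop:round-convex}. The braid $\nu=\beta^{-1}g\delta_\sigma$
is round, with $\lambda\cdot\nu=\lambda\cdot g$ and $\nu\delta_\tau=\mu$. So
$\nu$ is outer, and $g=\beta\nu\delta_\sigma^{-1}$ lies in the image by
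\eqref{eq:conj}. As $\comp(\round_n(\lambda))$ is connected, multiplication is
surjective.

By injectivity, the braid $\mu\delta_\sigma\delta_\tau$ is outer only when
$\sigma$ is trivial. So the edges of $\comp(\out_n(\lambda))$ are outer edges.
Now \eqref{eq:conj} and \eqref{eq:edges} say that the directed edges of the
two complexes correspond. Their squared lengths agree because $\rk$ is a
homomorphism. Both complexes are flag, and the claim follows.
\end{proof}
\noindent
This product cannot be enlarged.

\begin{prop}[Maximality]\label{prop:max}
Let $Y$ be a connected orthoscheme complex with a vertex $y_0$. Let $\iota$ be
an isomorphism of orthoscheme complexes from $\comp(\braid_\lambda)\boxtimes Y$
onto a subcomplex of $\comp(\braid_n)$, with $\iota(\beta,y_0)=\beta$ for all
$\beta$. Then for each vertex $y$ there is an outer braid $\mu_y$ such that
$\iota(\beta,y)=\beta\mu_y$ for all $\beta$.
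\end{prop}
\begin{proof}
Suppose that the claim holds for $y$ with $\mu=\mu_y$, and let $y'$ be
adjacent to $y$. If $y\to y'$, there are edges from $(\beta,y)$ and from
$(\beta\delta_\lambda^{-1},y)$ to $(\beta,y')$. With \eqref{eq:conj} this
gives
\[
\beta\mu\le\iota(\beta,y')\le\beta\delta_\lambda^{-1}\mu\delta
=\beta\mu\,\delta_{(\lambda\cdot\mu)^*}.
\]
If $y'\to y$, put $\nu=\delta_\lambda\mu\delta^{-1}$. This braid is round and
$\nu^{-1}\mu=\delta\delta_{\lambda\cdot\mu}^{-1}=\delta_{(\lambda\cdot\nu)^*}$,
so it is outer. The edges from $(\beta,y')$ to $(\beta,y)$ and to
$(\beta\delta_\lambda,y)$ give
\[
\beta\nu\le\iota(\beta,y')\le\beta\nu\,\delta_{(\lambda\cdot\nu)^*}.
\]
In both cases $\iota(\beta,y')=\beta\nu_\beta$ for an outer braid $\nu_\beta$.
Its rank does not depend on $\beta$, because $\iota$ preserves edge lengths.
For an edge $\beta\to\beta'$, Theorem~\ref{thm:product} applied to the edge
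$\beta\nu_\beta\to\beta'\nu_{\beta'}$ gives $\nu_\beta\le\nu_{\beta'}$. The
two are therefore equal, and $\nu_\beta$ is independent of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The splitting and its maximality are Theorem~\ref{thm:product} and
Proposition~\ref{prop:max}. Put $Z=\comp(\round_n(\lambda))$. Two round braids
that send each $c_A$ to the same curve differ by an element of the stabilizer
of these curves. There are finitely many round curves, so the stabilizer acts
cocompactly on $Z$.

It remains to consider curvature. Let $U_j$ be the open star of the edge
$1\to\delta$ in $\comp(\braid_j)$, and let $U_1$ be a point. Shifts preserve
$Z$, and every point of $Z$ can be shifted so that $0$ is not a jump time. It
then lies in the open star of an edge $g\to g\delta$. By
Theorem~\ref{thm:product}, the closed star of this edge in $Z$ is the product
of the complexes $\comp([1,\delta_C])$, where $C$ runs over the blocks of
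$\lambda\cdot g$ and of $(\lambda\cdot g)^*$. The open star is the set where
all standard coordinates lie in $(0,1)$, so it is $\prod_C U_{\card{C}}$.

By Corollary~\ref{cor:tc} the complex $Z$ is simply connected. By the
Cartan--Hadamard theorem \cite[II.4.1]{BH99}, it is $\cat(0)$ if and only if
all the $U_{\card{C}}$ that occur are locally $\cat(0)$. For the same reason,
$U_j$ is locally $\cat(0)$ if and only if $\comp(\braid_j)$ is $\cat(0)$. This
property passes from $j$ to smaller values, because complexes of parabolic
subgroups are totally convex by Corollary~\ref{cor:tc}. So it suffices to show
that the largest size $\card{C}$ that occurs is $N$.

Let $\lambda$ have $m$ blocks. The blocks of $\lambda\cdot g$ have the same
sizes as those of $\lambda$. The partition $(\lambda\cdot g)^*$ has rank
$m-1$, so its blocks have size at most $m$. By the change of coordinates
principle \cite[\S1.3]{FM12}, there is a round braid $g$ for which all blocks
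of $\lambda\cdot g$ are intervals. Then $\lambda\cdot g=\pi_C^*$ for a set $C$
of size $m$, and $(\lambda\cdot g)^*=\pi_C\cdot\delta$ has a block of size
$m$.
\end{proof}

\section{Boundary Braids}\label{sec:boundary}

We finish by locating boundary braids among round braids. Besides
\eqref{eq:dmw}, which shows that their complexes are connected, we need two
results of \cite[\S\S11--13]{DMW20}. The first is that
\begin{equation}\label{eq:intersect}
\braid_n(B,\cdot)=\bigcap_{b\in B}\braid_n(\{b\},\cdot).
\end{equation}
For the second, let $g\in\braid_n(\{b\},\cdot)$ and $b'=b\cdot g$. Then
$g\delta_\pi$ lies in $\braid_n(\{b\},\cdot)$ if and only if the block of $b'$
in $\pi$ is a singleton or contains $b'+1$.

\begin{lem}[One boundary strand]\label{lem:strand}
We have $\braid_n(\{b\},\cdot)=\round_n(\pi_{[n]-\{b\}})$.
\end{lem}
\begin{proof}
Both sets contain $1$, span connected complexes, and are invariant under right
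multiplication by $\delta^{\pm1}$. So it suffices to compare the edges leaving
a common vertex $g$. For $A=[n]-\{b'\}$, the only interval $I_a$ with more
than one element is $\{b',b'+1\}$. The condition in Lemma~\ref{lem:one} is
therefore the one just quoted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The complex $\comp(\round_n(\lambda))$ is totally convex by
Proposition~\ref{prop:round-convex}. By \eqref{eq:intersect} and
Lemma~\ref{lem:strand}, the complex $\comp(\braid_n(B,\cdot))$ is an
intersection of such complexes, so it is totally convex as well. The other
four complexes are fibers of these two products, and Corollary~\ref{cor:tc}
applies.
\end{proof}
\noindent
Finally, choose $\lambda$ so that $\braid_\lambda=\fix_n(B)$. Applying
Proposition~\ref{prop:max} to \eqref{eq:dmw} gives
$\braid_n(B,\cdot)\subseteq\round_n(\lambda)$ and
$\move_n(B,\cdot)\subseteq\out_n(\lambda)$. Thus \eqref{eq:dmw} is the
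restriction of the splitting in Theorem~\ref{thm:A}, and the move complex is a
totally convex subcomplex of the complex of outer braids.

\begin{thebibliography}{DMW20}

\bibitem[Bra01]{Bra01}
T.~Brady, \emph{A partial order on the symmetric group and new $K(\pi,1)$'s
for the braid groups}, Adv. Math. \textbf{161} (2001), 20--40.

\bibitem[BM10]{BM10}
T.~Brady and J.~McCammond, \emph{Braids, posets and orthoschemes}, Algebr.
Geom. Topol. \textbf{10} (2010), 2277--2314.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Cal12]{Cal12}
M.~Calvez, \emph{Dual Garside structure and reducibility of braids},
J. Algebra \textbf{356} (2012); arXiv:1105.3675.

\bibitem[DMW20]{DMW20}
M.~Dougherty, J.~McCammond and S.~Witzel, \emph{Boundary braids}, Algebr.
Geom. Topol. \textbf{20} (2020), 3505--3560; arXiv:1811.05603.

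\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem[Hae24]{Hae24}
T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture},
Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[HKS16]{HKS16}
T.~Haettel, D.~Kielak and P.~Schwer, \emph{The 6-strand braid group is
$\cat(0)$}, Geom. Dedicata \textbf{182} (2016), 263--286.

\bibitem[Jeo23]{Jeo23}
S.~G. Jeong, \emph{The seven-strand braid group is $\cat(0)$}, Manuscripta
Math. (2023).

\bibitem[LL08]{LL08}
E.-K. Lee and S.-J. Lee, \emph{A Garside-theoretic approach to the
reducibility problem in braid groups}, J. Algebra \textbf{320} (2008);
arXiv:math/0506188.

\bibitem[PP26]{PP26}
D.~Panov and A.~Petrunin, \emph{Braid spaces have no geodesic loops},
preprint (2026), arXiv:2610.27437.

\end{thebibliography}

\end{document}
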